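\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\I{\mathbf{I}}
\def\la{\langle}
\def\ra{\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{On the set of threshold solutions of reaction-diffusion equations, and applications to fragmentation and optimization problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve $u_t-\Delta u=f(x,u)$ in $\R^N$ and converge to an unstable steady state $W\in H^1(\R^N)$. Nadin proved that the effect of a small perturbation $h$ of the initial datum is given by the sign of $\int p(0,x)h(x)dx$, where $p$ is an adjoint solution, provided this integral is of the order of $\|h\|_{L^q}$. We replace $\|h\|_{L^q}$ by $\|h\|_{L^q}^\kappa$, find the optimal bound on $\kappa>1$, and give a second order criterion.

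For homogeneous bistable equations we classify all perturbations and remove the hypothesis of convergence. In any dimension, a solution whose initial datum is small at infinity converges to $0$, to $1$ or to a single ground state. The data of the third kind form a $\mathcal C^1$ hypersurface with normal $p(0,\cdot)$. We assume no symmetry or decay rate of the data, and no uniqueness or nondegeneracy of ground states.

Two applications follow. For nearly balanced cubic nonlinearities we prove the conjecture of Garnier, Roques and Hamel that splitting an interval in two can turn extinction into propagation. We also obtain initial data of minimal cost, and their bathtub characterization, in every dimension.
\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Statement of the problem}

This paper is concerned with the boundary between extinction and propagation for
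\begin{equation}\label{eq:hom}
u_t-\Delta u=f(u)\quad\hbox{in }(0,\infty)\times\R^N,\qquad u(0,\cdot)=u_0 .
\end{equation}
The model case is a bistable nonlinearity: $f\in\mathcal C^2([0,1])$ and, with $F(s):=\int_0^sf$,
\begin{equation}\label{Hbist}\tag{Hbist}
\begin{array}{l}
f(0)=f(1)=0,\quad f'(0)<0,\quad f'(1)<0,\\[2pt]
\exists\,\theta^*\in(0,1):\quad F<0\hbox{ in }(0,\theta^*),\quad F(\theta^*)=0,\quad f>0\hbox{ in }[\theta^*,1).
\end{array}
\end{equation}
We write $\theta$ for the smallest positive zero of $f$. A \emph{ground state} is a positive steady state tending to $0$ at infinity.

Suppose that $u$ converges to a ground state $W$. Nadin \cite{Nadin} showed that small perturbations of $u_0$ which are uniformly transverse to a certain hyperplane drive the solution above or below $W$. This raises three questions. How close to the hyperplane may the perturbations be? Is the hyperplane tangent to a hypersurface which separates the two behaviours exactly? Must a solution which neither dies out nor propagates converge to a ground state?

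The system $y_1'=ay_1+y_2^2$, $y_2'=by_2$, with $a>b>0$ and $a\ne2b$, suggests an answer to the first question. Off the $y_1$ axis, its orbits are the curves $y_1=y_2^2/(2b-a)+C|y_2|^{a/b}$. One thus expects an undecided region of thickness $|y_2|^{\min(2,a/b)}$. This is what we find in Section \ref{sec:tech}, up to a further restriction caused by concentrated perturbations. The other two questions are answered in Section \ref{sec:bist}, and applications are given in Sections \ref{sec:app1} and \ref{sec:app2}.

\subsection{Statement of the technical result}\label{sec:tech}

We first work, as in \cite{Nadin}, with the heterogeneous equation
\begin{equation}\label{eq:het}
u_t-\Delta u=f(x,u)\quad\hbox{in }(0,\infty)\times\R^N,\qquad u(0,\cdot)=u_0 .
\end{equation}
The function $f$ is measurable in $x$ and $\mathcal C^2$ in $u\in[0,1]$, with $\partial_uf$ and $\partial_{uu}f$ bounded. We assume
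\begin{equation}\label{H0}\tag{H0}
f(x,0)=f(x,1)=0\quad\hbox{and}\quad\partial_uf(x,0)\le-\sigma<0\quad\hbox{for all }x,
\end{equation}
\begin{equation}\label{H1}\tag{H1}
W\in H^1(\R^N)\hbox{ is a steady state},\quad 0<W\le1,\quad\lambda_1<0 .
\end{equation}
Here $\lambda_1$ is the bottom of the spectrum of $-\Delta-\partial_uf(x,W)$ in $L^2$. The essential spectrum lies in $[\sigma,\infty)$. Hence $\lambda_1$ is a simple eigenvalue, with an exponentially decaying eigenfunction $\varphi>0$, which we normalize by $\|\varphi\|_2=1$. Let $\lambda_2$ be the infimum of the rest of the spectrum, and set
$$\kappa^*:=\lambda_1/\lambda_2>1\quad\hbox{if }\lambda_2<0,\qquad\kappa^*:=+\infty\quad\hbox{otherwise}.$$

If $u(t,\cdot)\to W$ uniformly, the adjoint equation
\begin{equation}\label{eq:adj}
-p_t-\Delta p=\partial_uf(x,u)\,p\quad\hbox{in }(0,\infty)\times\R^N
\end{equation}
has, up to a factor, exactly one positive solution $p$ with $\sup_t\|p(t,\cdot)\|_1<\infty$ (Proposition \ref{prop:p}). It is the one used in \cite{Nadin}. A perturbation $h$ is \emph{admissible} if $0\le u_0+h\le1$, and $u^h$ is the solution starting from $u_0+h$.

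\begin{thm}\label{thm:loc}
Assume \eqref{H0} and \eqref{H1}. Let $0\le u_0\le1$ be such that $u(t,\cdot)\to W$ uniformly. Let $q\in[1,\infty]$ and $\kappa>1$ satisfy
\begin{equation}\label{eq:range}
\kappa\le2,\qquad\kappa\le q\Big(1+\frac2N\Big),\qquad\kappa<\kappa^*,\qquad(N,q,\kappa)\ne(2,1,2).
\end{equation}
There exist $C,\e_0>0$ such that, for every admissible $h\in L^q(\R^N)$:
\begin{itemize}
\item if $\int p(0,x)h(x)dx>C\|h\|_q^\kappa$, then $\liminf_{t\to\infty}u^h(t,\cdot)\ge W+\e_0\varphi$ in $\R^N$;
\item if $\int p(0,x)h(x)dx<-C\|h\|_q^\kappa$, then $\limsup_{t\to\infty}u^h(t,\cdot)\le W-\e_0\varphi$ in $\R^N$.
\end{itemize}
Suppose moreover that $\kappa^*>2$, and let $h$ be admissible with $\int p(0,x)h(x)dx=0$. Let $\dot u$ solve $\dot u_t-\Delta\dot u=\partial_uf(x,u)\dot u$ with $\dot u(0,\cdot)=h$. Then
$$Q(h):=\int_0^\infty\!\!\int_{\R^N}p\,\partial_{uu}f(x,u)\,\dot u^2\,dx\,dt$$
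converges absolutely. For small $s>0$, $u^{sh}$ satisfies the first conclusion if $Q(h)>0$, and the second one if $Q(h)<0$.
\end{thm}

Theorem 1.2 of \cite{Nadin} requires $|\int p(0,\cdot)h|\ge c\|h\|_q$ with $\|h\|_q$ small. It is contained in Theorem \ref{thm:loc}, since \eqref{eq:range} always holds for $\kappa$ close to $1$. If $N=1$ and $f$ does not depend on $x$, then $\lambda_2=0$ and one can take $\kappa=2$ for every $q$. None of the bounds in \eqref{eq:range} can be raised.

\begin{prop}\label{prop:opt}
Take $u_0=W$. The second implication of Theorem \ref{thm:loc} fails for every $C$ and $\e_0$ in the following cases:
\begin{enumerate}
\item for any $f$ independent of $x$, if $\kappa>2$;
\item for some $f,W$ with $\kappa^*=\infty$, if $q(1+2/N)<\kappa\le2$ or $(N,q,\kappa)=(2,1,2)$;
\item for some $f,W$ with any prescribed $\kappa^*\in(1,2)$, if $\kappa>\kappa^*$.
\end{enumerate}
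\end{prop}

The only exponent that we leave undecided is the borderline one, $\kappa=\kappa^*\le2$.

\subsection{Statement of the global result}\label{sec:bist}

We return to \eqref{eq:hom} under \eqref{Hbist}. In order to work in an open set of data, we extend $f$ to a function in $\mathcal C^2(\R)$ with $f',f''$ bounded, $f'\le f'(0)/2$ in $(-\infty,0]$ and $f<0$ in $(1,\infty)$. This has no effect on data with values in $[0,1]$. The Cauchy problem is then well posed in $Y:=L^1(\R^N)+L^\infty(\R^N)$, in which every $L^q$ embeds continuously. Define
$$X:=\Big\{u_0\in Y:\ \limsup_{|x|\to\infty}u(t,x)<\theta\hbox{ for some }t>0\Big\}.$$
This set is open in $Y$, and $X+L^q=X$ for $q<\infty$. It contains these spaces $L^q$, and all bounded data with $\limsup_{|x|\to\infty}u_0<\theta$. It also contains every datum whose solution converges uniformly to $0$ or to a ground state.

\begin{thm}\label{thm:glob}
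Assume \eqref{Hbist} and let $N\ge1$. There exists a $\mathcal C^1$ function $\Theta:X\to\R$ such that, for every $u_0\in X$, as $t\to\infty$:
\begin{itemize}
\item if $\Theta(u_0)<0$, then $u(t,\cdot)\to0$ uniformly;
\item if $\Theta(u_0)>0$, then $u(t,\cdot)\to1$ locally uniformly;
\item if $\Theta(u_0)=0$, then $u(t,\cdot)$ converges uniformly to a ground state.
\end{itemize}
In the last case, if $p$ is normalized by $\int p(0,x)e^{-|x|^2}dx=1$, then
$$D\Theta(u_0)h=\int_{\R^N}p(0,x)h(x)dx\quad\hbox{for all }h\in Y.$$
In particular, $\mathcal T:=\{\Theta=0\}$ is a $\mathcal C^1$ hypersurface of $X$.
\end{thm}

Two distinct elements of $\mathcal T$ cannot be ordered. Indeed, by comparison the segment between them would lie in $\mathcal T$, which contradicts $p>0$. Thus every strictly increasing family in $X$ has at most one threshold value.

The trichotomy and the sharpness of the threshold were proved for $N=1$ by Zlato\v s \cite{Zlatos}, Du and Matano \cite{DM}, and Matano and Pol\'a\v cik \cite{MP}. For $N\ge2$ we refer to \cite{BJP,Pol} for compactly supported data, and to \cite{MZ,PolRad} for radial data. Muratov and Zhong \cite{MZ} mention the case of nonsymmetric data without exponential decay as open. Restrepo \cite{Res} has recently treated data without compact support by a variational method, for a class of nonlinearities with a unique radial ground state. Under \eqref{Hbist}, ground states are not assumed to be unique, isolated or nondegenerate. Our main step is to show that a solution which does not propagate stays localized, so that it can neither drift away nor split into several bumps.

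Invariant hypersurfaces are classical for strongly monotone systems with compact orbits, see Tak\'a\v c \cite{Takac}, and Bena\"im \cite{Benaim} for their smoothness in finite dimension. Here compactness is not known in advance. We obtain the continuity of the normal from an estimate of $p$ in terms of $|\nabla u|$ (Lemma \ref{lem:grad}), which is also the key to our first application.

\subsection{Application 1}\label{sec:app1}

Let $N=1$, and let $L^*(r)$ be the critical length of the family $\psi^r_L:=\I_{\{r<|x|<r+L\}}$, $L>0$. The simulations of Garnier, Roques and Hamel \cite{GRH} led to the conjecture that $L^*(r)<L^*(0)$ can occur for some $r>0$. Nadin \cite{Nadin} proved that, for $r>0$,
\begin{equation}\label{eq:L}
(L^*)'(r)=\frac{p^r(0,r)}{p^r(0,r+L^*(r))}-1,
\end{equation}
where $p^r$ is the adjoint solution for $\psi^r_{L^*(r)}$, and left the sign open. Alfaro, Du, Hamel and Roques \cite{ADHR} found a favourable effect of fragmentation for data of large amplitude and an unspecified number of intervals. They still list the case of two intervals as a conjecture. We prove it.

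\begin{prop}\label{prop:app1}
Under \eqref{Hbist}, $L^*\in\mathcal C^1([0,\infty))$ and \eqref{eq:L} also holds at $r=0$. If $f(u)=u(1-u)(u-\theta)$, then
$$\lim_{\theta\uparrow1/2}(L^*)'(0)=-1 .$$
Hence, for $\theta<1/2$ close to $1/2$, there exist $r,L>0$ such that the solution starting from $\I_{(-L,L)}$ converges to $0$ and the one starting from $\I_{(-L-r,-r)\cup(r,r+L)}$ converges to $1$.
\end{prop}

We do not know whether $(L^*)'(0)<0$ for every $\theta\in(0,1/2)$.

\subsection{Application 2}\label{sec:app2}

Let $j\in\mathcal C^1([0,1])$ be convex, with $j(0)=0$ and $j>0$ in $(0,1]$. Let $\mathcal B$ be the set of data $0\le u_0\le1$ with $\int j(u_0)<\infty$ whose solution does not converge uniformly to $0$. The minimization of $\int j(u_0)$ under this constraint was studied in \cite{Nadin} for $N=1$, and an extension to radial data was suggested there. By Theorem \ref{thm:glob}, no symmetry is needed.

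\begin{prop}\label{prop:app2}
Assume \eqref{Hbist} and let $N\ge1$. Then $\int j(u_0)$ attains its minimum over $\mathcal B$. Every minimizer $\underline u_0$ belongs to $\mathcal T$, and there is $c>0$ such that, almost everywhere,
$$\underline u_0=1\ \hbox{ on }\{p(0,\cdot)>c\,j'(\underline u_0)\},\qquad\underline u_0=0\ \hbox{ on }\{p(0,\cdot)<c\,j'(\underline u_0)\}.$$
\end{prop}

\section{Proof of Theorem \ref{thm:loc}}\label{sec:loc}

\subsection{Preliminaries: the adjoint solution}

We extend $f$ to $u\in\R$, with $|\partial_uf|,|\partial_{uu}f|\le K$. Up to Proposition \ref{prop:cone}, $u_0$ is any element of $Y$ such that $u(t):=u(t,\cdot)\to W$ uniformly. We write $\la v,w\ra=\int_{\R^N}vw$ and
$$c:=\partial_uf(x,u),\quad c_\infty:=\partial_uf(x,W),\quad A:=\Delta+c_\infty,\quad a:=-\lambda_1,\quad\Pi h:=\la\varphi,h\ra\varphi .$$
Let $\Phi(t,s)$ be the evolution operator of $z_t=\Delta z+cz$. By comparison,
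\begin{equation}\label{eq:gauss}
e^{-K(t-s)}e^{(t-s)\Delta}h\le\Phi(t,s)h\le e^{K(t-s)}e^{(t-s)\Delta}h\quad\hbox{for }h\ge0 .
\end{equation}
The same bounds hold for the linear equation satisfied by the difference of two solutions of \eqref{eq:het}. Equation \eqref{eq:adj} means that $p(s)=\Phi(t,s)^*p(t)$ for $0\le s\le t$. Since $W\to0$ at infinity, there is $C_0>0$ such that
\begin{equation}\label{eq:cinf}
c_\infty\le-3\sigma/4+C_0\varphi .
\end{equation}

Fix $\kappa\in(1,2]$ with $\kappa<\kappa^*$, and then $b$ with $\max(0,-\lambda_2)<b<a/\kappa$. In the operator norm of $L^\infty$,
\begin{equation}\label{eq:gap}
\|e^{tA}-e^{at}\Pi\|=o(e^{bt})\quad\hbox{as }t\to\infty .
\end{equation}
Indeed, by the spectral theorem and parabolic smoothing, $(I-\Pi)e^{tA}$ maps $L^2\cap L^\infty$ to $L^\infty$ with norm $O(e^{-\lambda_2t})$. The positive part $c_\infty^+$ has compact support, and $e^{tA_0}$ is a contraction of $L^\infty$ for $A_0:=A-c_\infty^+$. Applying $I-\Pi$ to
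$e^{tA}=e^{tA_0}+\int_0^te^{(t-s)A}c_\infty^+e^{sA_0}ds$
gives \eqref{eq:gap}.

The next result is a form of the exponential separation of H\'uska and Pol\'a\v cik \cite{HP}. We prove it directly because we need the rate $b$.

\begin{prop}\label{prop:p}
Up to a factor, \eqref{eq:adj} has a unique positive solution $p$ which is bounded in $L^1$. It is bounded and continuous on $[0,\infty)\times\R^N$. Let $\beta(t):=\la p(t),\varphi\ra$ and $\hat p:=p/\beta$. Then, as $t\to\infty$:
\begin{enumerate}
\item[(a)] $\beta'/\beta\to-a$, and $\hat p(t)\to\varphi$ in $L^1$;
\item[(b)] $\beta(t)\Phi(t,0)h\to\la p(0),h\ra\varphi$ in $L^\infty$, uniformly for $\|h\|_Y\le1$;
\item[(c)] $\|\Phi(t,0)h\|_\infty=O(e^{bt})$ if $h\in Y$ and $\la p(0),h\ra=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ be either the solution on $[0,n]$ with $p(n)=\varphi$, or a positive solution on $[0,\infty)$ which is bounded in $L^1$. Set $P(t):=\|p(t)\|_1$. Testing \eqref{eq:adj} against $\varphi$ gives
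$$|\beta'+a\beta|\le\|c(t)-c_\infty\|_\infty\,\beta .$$
For $t$ larger than some $T$ independent of $n$, the function $\beta$ therefore decreases, and $-P'\le-\sigma P/2+C_0\beta$ by \eqref{eq:cinf}. Thus $P(t)\le e^{-\sigma(n-t)/2}P(n)+2C_0\beta(t)/\sigma$. In both cases (letting $n\to\infty$ in the second), we get
\begin{equation}\label{eq:P}
P(t)\le C\beta(t)\quad\hbox{for }t\ge T .
\end{equation}
Normalize the solutions of the first kind by $\beta(0)=1$. They are bounded in $L^1$, and by \eqref{eq:gauss} in $L^\infty$ for $t\le n-1$. By parabolic estimates, a subsequence converges locally uniformly to a bounded continuous solution. The limit is bounded in $L^1$, and it satisfies $\beta(0)=1$ because $\varphi\in L^1$. This proves existence.

Let now $p$ be any solution of the second kind, and set $\Psi(t,s):=\beta(t)\Phi(t,s)/\beta(s)$. For fixed $s$, $\Psi(t+s,t)\to e^{-as}e^{sA}$ in norm as $t\to\infty$. Hence
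\begin{equation}\label{eq:Psi}
\lim_{s\to\infty}\lim_{t\to\infty}\|\Psi(t+s,t)-\Pi\|=0 .
\end{equation}
For $h\in L^\infty$ we have $\la\hat p(t)-\varphi,h\ra=\la\hat p(t+s),(\Psi(t+s,t)-\Pi)h\ra$. Together with \eqref{eq:P}, this gives (a).

Fix $\tau$ so large that $B:=e^{b\tau}$ satisfies $\|e^{\tau A}-e^{a\tau}\Pi\|\le B/4$ and $e^{a\tau}\ge4B^\kappa$. By (a), for all large $t$ and all $h\in L^\infty$,
\begin{equation}\label{eq:step}
\|\Phi(t+\tau,t)h\|_\infty\le\frac B2\|h\|_\infty+C|\la\hat p(t),h\ra|,\qquad\beta(t)\ge2B^\kappa\beta(t+\tau).
\end{equation}
The quantity $\la p(t),\Phi(t,0)h\ra$ is constant, so iterating \eqref{eq:step} gives (c). It also shows that $z(t):=\beta(t)\Phi(t,0)h$ satisfies $\|z(t+\tau)\|_\infty\le\frac14\|z(t)\|_\infty+C\|h\|_Y$ for large $t$. Thus $\|z(t)\|_\infty\le C\|h\|_Y$ for $t\ge1$. Since $z(t+s)=\Psi(t+s,t)z(t)$ and $\la\hat p(t),z(t)\ra=\la p(0),h\ra$, (b) follows from \eqref{eq:Psi} and (a).

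Finally, let $\tilde p$ be another solution and let $\la p(0),h\ra=0$. By (a) for $\tilde p$ and (c), $\la\tilde p(0),h\ra=\la\tilde p(t),\Phi(t,0)h\ra\to0$. So $\tilde p(0)$ is proportional to $p(0)$. The same holds at any other initial time, and the factor is constant by \eqref{eq:adj}.
\end{proof}

\subsection{The case of a perturbation close to the principal eigenfunction}

Let $\tilde u$ be another solution of \eqref{eq:het}, and let $w:=\tilde u-u$. The next lemma plays the role of the subsolution argument of \cite[Section 2.2]{Nadin}.

\begin{lem}\label{lem:sub}
There exist $\delta_0,\e_0,T_0>0$ with the following property. If $w(t_0)\ge\e(\varphi-\delta_0)$ for some $t_0\ge T_0$ and $\e\in(0,\e_0]$, then $\liminf_{t\to\infty}w(t)\ge\e_0\varphi$. The same is true for $-w$.
\end{lem}

\begin{proof}
Let $\delta_0:=a/(2C_0)$ and $\psi:=\e(t)(\varphi-\delta(t))$, where
$$\e(t):=\min\{\e e^{a(t-t_0)/4},\e_0\},\qquad\delta(t):=\delta_0e^{-\sigma(t-t_0)/4}.$$
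Write $f(x,u\pm\psi)-f(x,u)=\pm\tilde c\,\psi$. If $\e_0$ is small and $T_0$ is large, then $|\tilde c-c_\infty|\le\min(a,\sigma)/4$. By \eqref{eq:cinf},
$$\frac{\psi_t-\Delta\psi-\tilde c\psi}{\e(t)}\le\frac a4\varphi+\frac\sigma4\delta-\frac{3a}4\varphi+\Big(C_0\varphi-\frac\sigma2\Big)\delta\le0 .$$
So $u+\psi$ is a subsolution and $u-\psi$ is a supersolution for $t\ge t_0$. We conclude by comparison.
\end{proof}

\subsection{The general case}

We use an invariant region argument, of a type familiar from invariant manifold theory \cite{HPS}. It matters below that $\Lambda$ does not depend on $T$.

\begin{prop}\label{prop:cone}
There exist $\Lambda,T_1>0$ such that, if $\la\hat p(T),w(T)\ra>\Lambda\|w(T)\|_\infty^\kappa$ for some $T\ge T_1$, then $\liminf_{t\to\infty}w(t)\ge\e_0\varphi$. The same is true for $-w$.
\end{prop}

\begin{proof}
The two signs are treated in the same way. Let $t_k:=T+k\tau$, $m_k:=\la\hat p(t_k),w(t_k)\ra$ and $n_k:=\|w(t_k)\|_\infty$. For fixed $s$, Duhamel's formula gives, uniformly in $t$,
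\begin{equation}\label{eq:duh}
\|w(t+s)-\Phi(t+s,t)w(t)\|_\infty\le C_s\|w(t)\|_\infty^2 .
\end{equation}
By \eqref{eq:P} and \eqref{eq:step}, there is $C_1$ such that, if $T_1$ is large and $m_k\ge0$,
$$m_k\le C_1n_k,\qquad m_{k+1}\ge2B^\kappa m_k-C_1n_k^2,\qquad n_{k+1}\le\frac B2n_k+C_1m_k+C_1n_k^2 .$$
Set $\delta:=B/(4C_1)$, and take $\Lambda$ so large that $\rho:=(C_1/\Lambda)^{1/(\kappa-1)}\le\min(1,\delta)$.

Suppose that $m_k>\Lambda n_k^\kappa$, as is the case for $k=0$. Then $0<n_k\le\rho$, and hence $C_1n_k^2\le\min(m_k,Bn_k/4)$. If in addition $m_k\le\delta n_k$, we obtain
$$n_{k+1}\le Bn_k,\qquad m_{k+1}\ge B^\kappa m_k>\Lambda n_{k+1}^\kappa .$$
This cannot go on forever, since $B>1$ and $m_k\le C_1\rho$. So there is $k$ with $m_k>\delta n_k$ and $0<n_k\le\rho$. If $T_1$ is large, Proposition \ref{prop:p}(a) then gives $\la\varphi,w(t_k)\ra\ge\delta n_k/2$.

Fix $s$ with $\|e^{-as}e^{sA}-\Pi\|\le\delta\delta_0/4$. By \eqref{eq:duh}, after increasing $T_1$ and $\Lambda$ we have $\|w(t_k+s)-e^{sA}w(t_k)\|_\infty\le\delta\delta_0n_k/4$. Therefore
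$$w(t_k+s)\ge\e(\varphi-\delta_0),\qquad\e:=e^{as}\delta n_k/2 .$$
For large $\Lambda$ we have $\e\le\e_0$, and Lemma \ref{lem:sub} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Let $w:=u^h-u$. For every $T>0$,
\begin{equation}\label{eq:id}
\la p(T),w(T)\ra=\la p(0),h\ra+\int_0^T\big\la p,\ f(x,u+w)-f(x,u)-cw\big\ra\,dt .
\end{equation}
Take $T=T_1$. On $[0,T]$ we have $|w|\le Ce^{t\Delta}|h|$, so that $\|w(T)\|_\infty\le C\|h\|_q$. Let $r:=2q/\kappa\ge q$. We claim that
$$\int_0^T\la p,w^2\ra\,dt\le C\|h\|_r^2\le C\|h\|_q^\kappa .$$
The second inequality holds because $|h|\le1$. If $r\ge2$, the first one follows from H\"older's inequality, as $p$ is bounded in $L^1\cap L^\infty$. If $r<2$, then \eqref{eq:range} gives $r\ge2N/(N+2)$, with $r>1$ when $N=2$. Hence $L^r$ embeds in $H^{-1}$, and Plancherel's formula gives $\int_0^T\|e^{t\Delta}|h|\|_2^2\,dt\le C\||h|\|_{H^{-1}}^2$. This proves the claim.

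Thus $|\la p(T),w(T)\ra-\la p(0),h\ra|\le C\|h\|_q^\kappa$, and both implications follow from Proposition \ref{prop:cone}.

For the last statement, take $\kappa=2$ in Propositions \ref{prop:p} and \ref{prop:cone}, so that $2b<a$. By (a) and (c), $\|p(t)\|_1\|\dot u(t)\|_\infty^2$ decays exponentially, so $Q(h)$ converges absolutely. Let $w:=u^{sh}-u$. For fixed $T$, $w/s\to\dot u$ uniformly on $[0,T]\times\R^N$ as $s\to0$. By \eqref{eq:id} and dominated convergence,
$$\frac{\pm\la p(T),w(T)\ra-\Lambda\beta(T)\|w(T)\|_\infty^2}{s^2}\to\pm\frac12\int_0^T\la p,\partial_{uu}f(x,u)\dot u^2\ra\,dt-\Lambda\beta(T)\|\dot u(T)\|_\infty^2 .$$
If $\pm Q(h)>0$, the limit is positive for large $T$, and Proposition \ref{prop:cone} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:opt}}

Since $u_0=W$, we have $p=e^{-at}\varphi$.

\medskip\noindent{\bf Case 1.} By \cite{GNN}, after a translation $W$ is radial and decreasing. Then $\varphi$ is radial too. For $h:=W(\cdot+se_1)-W$ we have $\|h\|_q=O(s)$ and
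$$\la\varphi,h\ra=\frac{s^2}{2N}\la\varphi,\Delta W\ra+o(s^2).$$
The identity $A(x\cdot\nabla W)=2\Delta W$ gives $2\la\varphi,\Delta W\ra=a\la\varphi,x\cdot\nabla W\ra<0$. So $\la\varphi,h\ra<-C\|h\|_q^\kappa$ for small $s>0$. But $u^h=W(\cdot+se_1)$ does not lie below $W$.

\medskip
For the other cases, let $c_\infty$ be any smooth function equal to $-1$ outside a ball $B_R$, $R>1$. Take a smooth $W\in H^1$ with $0<W\le1/4$ and $\Delta W=W$ outside $B_R$, and let $\delta:=\frac12\inf_{B_R}W$. Choose $f$ satisfying \eqref{H0} and
$$f(x,u)=\begin{cases}-u&\hbox{if }|x|\ge R,\ u\le1/2,\\-\Delta W+c_\infty(u-W)+(u-W)^2&\hbox{if }|x|<R,\ |u-W|\le\delta.\end{cases}$$
If $c_\infty+1$ is a single bump of suitable height, then $\lambda_1<0\le\lambda_2$, so $\kappa^*=\infty$. Adding a distant copy of the bump makes $\kappa^*$ as close to $1$ as we wish. Varying the height of the copy, we obtain every $\kappa^*\in(1,2)$ by continuity.

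\medskip\noindent{\bf Case 2.} Here $N\ge2$, and we take $\kappa^*=\infty$. For small $\rho>0$, let $I_\rho:=\rho^{2N}\int_{\rho^2}^1t^{-N/2}dt$. This is of order $\rho^{N+2}$ if $N\ge3$, and of order $\rho^4|\ln\rho|$ if $N=2$. Let
$$h:=\delta e^{-K}(\I_{B_\rho}-\mu\I_{B_1}),$$
where $\mu=O(\rho^N)$ is chosen so that $\la\varphi,h\ra=-\eta I_\rho$, with $\eta\in(0,1)$ to be fixed. Then $\|h\|_q^\kappa=O(\rho^{N\kappa/q})=o(I_\rho)$, so $h$ satisfies the hypothesis of the second implication.

For $t\le1$, the difference $w=u^h-W$ satisfies $|w|\le\delta$ and $w\ge\delta e^{-2K}e^{t\Delta}\I_{B_\rho}-O(\rho^N)$. Moreover $e^{t\Delta}\I_{B_\rho}\ge\rho^Nt^{-N/2}/C$ when $t\ge\max(\rho^2,|x|^2)$, and $\rho^{2N}=o(I_\rho)$. By \eqref{eq:id}, if $\eta$ is small enough, then for all small $\rho$
$$e^{-a}\la\varphi,w(1)\ra=-\eta I_\rho+\int_0^1\!\!\int_{B_R}e^{-at}\varphi w^2\ge\eta I_\rho .$$
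On the other hand $\|w(1)\|_\infty^2=O(\rho^{2N})=o(I_\rho)$. Theorem \ref{thm:loc}, applied to the perturbation $w(1)$ with $q=\infty$ and $\kappa=2$, shows that $\liminf u^h>W$.

\medskip\noindent{\bf Case 3.} Let $b_0:=-\lambda_2$, so that $b_0<a<2b_0$, and let $\varphi_2$ be an eigenfunction for $\lambda_2$. Take $\kappa'\in(\kappa^*,\kappa)$ and $h:=s\varphi_2-s^{\kappa'}\varphi$. For small $s>0$, we have $\la\varphi,h\ra<-C\|h\|_q^\kappa$, and $h$ is admissible because $\varphi$ and $\varphi_2$ decay faster than $W$.

Given a small $\rho>0$, define $T$ by $se^{b_0T}=\rho$. We have $\|e^{tA}\|\le Ce^{at}$, $a<2b_0$ and $s^{\kappa'}e^{at}=s^{\kappa'-\kappa^*}(se^{b_0t})^{\kappa^*}$. Duhamel's formula and a continuity argument then give $\|w(t)\|_\infty\le Cse^{b_0t}$ on $[0,T]$, and
$$\|w(T)-\rho\varphi_2\|_\infty\le C\rho^2+Cs^{\kappa'-\kappa^*}.$$
Fix $\rho$ small. There are then a ball $D$ and numbers $\sup_DW<k_1<k_2<1$ such that $u^h(T)\ge k_2$ in $D$ for all small $s$.

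Let $D'\Subset D$ be a concentric ball. Let $V$ solve $\Delta V=KV$ in $D\setminus D'$, with $V=0$ on $\partial D$ and $V=k_1$ on $\partial D'$. Extend $V$ by $0$ outside $D$, and in a $\mathcal C^2$ way to $D'$ with values in $[k_1,k_2]$. Now add $\I_{D'}(x)\zeta(u)$ to $f$, where $\zeta\ge0$ is smooth, supported in $(\sup_DW,1)$, and so large on $[k_1,k_2]$ that $V$ becomes a subsolution. This leaves \eqref{H0}, $W$, $A$ and $p$ unchanged, and it can only increase $u^h$. For the new equation, $u^h(t)\ge V>W$ in $D'$ for all $t\ge T$. \qed

\section{Proof of Theorem \ref{thm:glob}}

\subsection{Preliminaries: ground states and a criterion for propagation}

We use two known results.
\begin{itemize}
\item (Gidas, Ni and Nirenberg \cite{GNN}.) A ground state is radially symmetric about some point, with negative radial derivative away from that point. It decays exponentially, together with its derivatives.
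\item (F\"oldes and Pol\'a\v cik \cite{FP}.) Let $f\in\mathcal C^1$ with $f(0)=0>f'(0)$. Let $v\ge0$ be a bounded global solution of $v_t=\Delta v+f(v)+S(t,x)$, where $e^{\mu t}S$ is bounded and Lipschitz continuous for some $\mu>0$. If $\sup_tv(t,x)\to0$ as $|x|\to\infty$, then $v(t)$ converges uniformly to $0$ or to a ground state.
\end{itemize}
Every ground state satisfies \eqref{H1}, since $\partial_1W$ is a sign-changing eigenfunction with eigenvalue $0$. Hence Section \ref{sec:loc} applies. Comparison with $\xi'=f(\xi)$ shows that $u\to0$ uniformly as soon as $\sup u(t)<\theta$ for some $t>0$. In particular, $\sup V\ge\theta$ for every bounded steady state $V\not\equiv0$.

Fix $\alpha\in(0,\theta)$ and $\gamma>0$ such that $f'\le-4\gamma$ in $(-\infty,\alpha]$.

We recall that two ground states cannot satisfy $W_1<W_2$. Indeed, the set of $y$ with $W_1(\cdot+y)\le W_2$ would be nonempty and closed. It would also be open, by the strong maximum principle in a large ball and the weak one outside, where $W_1(\cdot+y)<\alpha$. It would thus be $\R^N$, which is absurd.

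Let $\mathcal E(\psi):=\frac12|\nabla\psi|^2-F(\psi)$ and $E(\psi):=\int_{\R^N}\mathcal E(\psi)$. We need a variant of the fact that negative energy forces propagation (compare \cite{MZ}).

\begin{lem}\label{lem:neg}
Let $\e>0$, and let $\psi\ge-\e$ be Lipschitz and equal to $-\e$ outside a ball $D$. If $\int_D\mathcal E(\psi)<0$ and $u_0\ge\psi$, then $u(t)\to1$ locally uniformly.
\end{lem}

\begin{proof}
The solution in $D$ with initial datum $\psi$ and boundary value $-\e$ lies between $-\e$ and $u$. Its energy decreases, so its translates by some sequence of times $t_n\to\infty$ converge to a steady state $V\ge-\e$ with $\int_D\mathcal E(V)<0$. As $F\le0$ in $(-\infty,\theta^*]$, we have $\max V>\theta^*$.

Any limit of $u(t_n+\cdot)$ is nonnegative and lies above $V$, hence strictly above $V$ in $\overline D$. Extend $V$ by $-\e$. Then $V$ is a subsolution, and $u(t_n)\ge V$ for some $n$. The solution starting from $V$ increases to a steady state $\overline V$ with $0\le\overline V\le1$. By the strong maximum principle, the set of $y$ with $V(\cdot+y)\le\overline V$ is open and closed. Hence $\overline V\ge\max V>\theta^*$, which forces $\overline V\equiv1$.
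\end{proof}

Since $F(1)>0$, it follows that there are $\e_1,R_1>0$ such that
\begin{equation}\label{eq:prop}
u(t)\ge-\e_1\hbox{ in }\R^N\ \hbox{ and }\ u(t)\ge1-\e_1\hbox{ in a ball of radius }R_1\quad\Longrightarrow\quad u\to1 .
\end{equation}

\subsection{Limits of solutions which do not propagate}

Let $\mathcal U_M$ be the set of solutions which do not converge locally uniformly to $1$ and satisfy
\begin{equation}\label{eq:UM}
-M\le u(0,x)\le\alpha/2+Me^{-|x|}.
\end{equation}
If $u_0\in X$, comparison of the limits of spatial translates of $u$ with $\xi'=f(\xi)$ gives a time $t_0>0$ with $\limsup_{|x|\to\infty}u(t_0,x)<\alpha/4$. So, after a time shift by $t_0$, all solutions starting near $u_0$ in $Y$ satisfy \eqref{eq:UM} with the same $M$.

Let $u\in\mathcal U_M$. In this subsection and the next, constants depend only on $f$, $N$ and $M$. The function $\frac\alpha2e^{-4\gamma t}+Me^{(K+1)t-x\cdot\omega}$ is a supersolution for each unit vector $\omega$. Hence $u\le M+1$ and
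\begin{equation}\label{eq:tail}
-Me^{-4\gamma t}\le u(t,x)\le\frac\alpha2e^{-4\gamma t}+Me^{(K+1)t-|x|}.
\end{equation}
Let $\nu:=K+1+4\gamma$, and let $0\le\chi\le1$ be smooth, equal to $1$ in $B_1$ and supported in $B_2$. For $t\ge1$, set
$$v(t,x):=\chi\Big(\frac x{\nu t}\Big)\big(u(t,x)+Me^{-4\gamma t}\big)\ge0,\qquad S:=v_t-\Delta v-f(v).$$
By \eqref{eq:tail} and interior Schauder estimates, $u$, $\nabla u$ and their first derivatives in $(t,x)$ are $O(e^{-4\gamma t})$ for $|x|\ge\nu t$. For $|x|\le\nu t$, we have $S=f(u)-f(u+Me^{-4\gamma t})-4\gamma Me^{-4\gamma t}$. It follows that $e^{4\gamma t}S$ is bounded and Lipschitz, and that $\|v(t)-u(t)\|_{\mathcal C^1}\le Ce^{-4\gamma t}$. Also, $S(t)$ is supported in $B_{2\nu t}$. Therefore
$$\frac d{dt}E(v)=-\|v_t\|_2^2+\la v_t,S\ra\le-\frac12\|v_t\|_2^2+Ct^Ne^{-8\gamma t}.$$
If $\psi$ is Lipschitz and $0\le\psi\le v(t)$, then $\psi-Me^{-4\gamma t}\le u(t)$. As $u$ does not propagate, Lemma \ref{lem:neg} gives $E(\psi)\ge-Ct^Ne^{-4\gamma t}$. We conclude that, for all $t\ge1$ and all such $\psi$,
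\begin{equation}\label{eq:energy}
\int_1^\infty\|v_t\|_2^2\,dt\le C,\qquad E(v(t))-E(\psi)\le C .
\end{equation}

Given $u^n\in\mathcal U_M$, $t_n\to\infty$ and $x_n\in\R^N$, a subsequence of $u^n(t_n+\cdot,x_n+\cdot)$ converges in $\mathcal C^{1,2}_{loc}$ to an entire solution $U$ with $0\le U\le1$.

\begin{lem}\label{lem:lim}
For any such limit, $U(0,\cdot)$ is not a positive constant. If $u^n=u$ does not depend on $n$, then $U$ is independent of $t$ and is either $0$ or a ground state.
\end{lem}

\begin{proof}
{\bf Step 1.} For $V\in\mathcal C^1(\R^N)$, let
$$\mathcal G(V):=\sup_\zeta\int_{\R^N}\big[\mathcal E(V)-\mathcal E((1-\zeta)V)\big]\ge0,$$
where $\zeta$ ranges over compactly supported Lipschitz functions with values in $[0,1]$. Passing to the limit in \eqref{eq:energy} gives $\mathcal G(U(0))<\infty$. This excludes the constants in $(0,\theta^*)$, for which $F<0$. If $U(0)$ were a constant in $[\theta^*,1]$, then $U(t)\to1$, and $u^n$ would propagate for large $n$ by \eqref{eq:prop}.

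\smallskip{\bf Step 2.} Let $\Omega$ be the set of limits of one solution $u$. It is closed and translation invariant, and by \eqref{eq:energy} it consists of steady states. Let $U\in\Omega$, and let $V\in\Omega$ be a limit of $U(\cdot+y_n)$ with $|y_n|\to\infty$. We must show that $V\equiv0$.

First, $\mathcal G(V)=0$. Otherwise some $\zeta$ gives a positive integral for $V$, and sums of many disjoint translates $\zeta(\cdot-y_n)$ give $\mathcal G(U)=\infty$. Suppose that $V\not\equiv0$. Then $V>0$ and $\{V>\alpha\}\ne\emptyset$. Taking $\zeta=s|\phi|/V$ and letting $s\to0$, we get
$$\int|\nabla\phi|^2-f'(V)\phi^2\ge0\quad\hbox{for all }\phi\in\mathcal C^\infty_c(\R^N).$$
As is classical, $\Delta\psi+f'(V)\psi=0$ then has a positive solution $\psi$ in $\R^N$.

\smallskip{\bf Step 3.} We extract a one-dimensional limit from the stable solution $V$. This strategy is that of Liu, Wang, Wei and Wu \cite{LWWW}, and we carry it out with the quotient $\Xi:=\nabla V/\psi$ of \cite{BCN}. Its components satisfy $\mathrm{div}(\psi^2\nabla\Xi_i)=0$. Let $\rho:=e^{-\e|x|}$ with $\e$ small. Testing against $\rho^2\Xi_i$, after truncating $\rho$, gives
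$$\int\rho^2\psi^2|\nabla\Xi|^2\le4\e^2\int\rho^2|\nabla V|^2 .$$
Testing the equation for $V$ against $\rho^2V$ gives
$$\frac12\int\rho^2|\nabla V|^2\le\int\rho^2\big(Vf(V)+2\e^2V^2\big)\le C\int_{\{V>\alpha\}}\rho^2 .$$
Since $\int\rho^2(y)e^{-|x-y|}dy\le C\rho^2(x)$, Fubini's theorem provides a point $y_\e$ with
$$V(y_\e)>\alpha,\qquad\int e^{-|x-y_\e|}\psi^2|\nabla\Xi|^2\,dx\le C\e^2 .$$
The integrand does not change if $\psi$ is multiplied by a constant. By Harnack's inequality and elliptic estimates, along a sequence $\e\to0$ we have $V(\cdot+y_\e)\to V^*\in\Omega$ in $\mathcal C^2_{loc}$ and $\psi(\cdot+y_\e)/\psi(y_\e)\to\psi^*>0$ in $\mathcal C^1_{loc}$. Then $V^*(0)\ge\alpha$, and $\nabla V^*=\psi^*\xi$ for a constant vector $\xi$. So $V^*$ is constant or an increasing function of $\xi\cdot x$. Translating in the direction $\xi$, we find a constant at least $\alpha$ in $\Omega$. This contradicts Step 1.
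\end{proof}

\subsection{Localization and convergence}

For compactly supported data, localization is obtained by reflection in distant hyperplanes, see \cite{Pol}. In our setting the reflection inequalities fail at $t=0$. We show that they hold up to an exponentially small error. The reason is that near a ground state the positive part of the reflected difference cannot decay exponentially, whereas the negative part does.

\begin{prop}\label{prop:conv}
Every $u\in\mathcal U_M$ converges uniformly to $0$ or to a ground state.
\end{prop}

\begin{proof}
For an open half-space $H$ and $x\in H$, let $d_H(x)$ be the distance from $x$ to $\partial H$, and let $x^H$ be the reflection of $x$. The function $w_H(t,x):=u(t,x^H)-u(t,x)$ vanishes on $\partial H$ and solves $\partial_tw_H-\Delta w_H=c_Hw_H$, where $c_H$ is a difference quotient of $f$. Fix $\delta>0$ with
$$\delta^{-2}\ge K+2\gamma,\qquad\alpha+2\delta\sup_{t\ge1}\|\nabla u(t)\|_\infty<\theta .$$
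Let $\mathcal H_n$ be the family of half-spaces disjoint from $B_n$. Let $t_n\in[0,\infty]$ be the infimum of the times $t>0$ at which the following property fails:
\begin{equation}\label{eq:boot}
H\in\mathcal H_n,\quad x\in H,\quad d_H(x)\ge\delta,\quad u(t,x)\ge\alpha\quad\Longrightarrow\quad w_H(t,x)\ge e^{-\gamma t}.
\end{equation}
By \eqref{eq:tail}, $t_n\to\infty$.

\smallskip{\bf Step 1.} Let $t<t_n$ and $H\in\mathcal H_n$. At a point where $w_H<0$ and $d_H\ge\delta$, we have $u(t,x^H)<u(t,x)<\alpha$, so that $c_H\le-4\gamma$. The negative part of $w_H$ is therefore a subsolution of $z_t-\Delta z=\bar cz$, where $\bar c=K$ for $d_H<\delta$ and $\bar c=-4\gamma$ elsewhere. By the choice of $\delta$, the function $e^{-2\gamma t}[2-(1-d_H/\delta)_+^2]$ is a supersolution. Using also $|c_H|\le K$ on $[t_n,t_n+1]$, we obtain, with $C$ independent of $n$,
\begin{equation}\label{eq:refl}
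w_H\ge-Ce^{-2\gamma t}\quad\hbox{in }H,\quad\hbox{for all }H\in\mathcal H_n\hbox{ and }t\le t_n+1 .
\end{equation}

\smallskip{\bf Step 2.} We show that $t_n=\infty$ for some $n$. If not, \eqref{eq:boot} fails for some $s_n\in[t_n,t_n+1]$, $H_n\in\mathcal H_n$ and $x_n\in H_n$. By Lemma \ref{lem:lim}, a subsequence of $u(s_n+\cdot,x_n+\cdot)$ converges to a ground state. The distances $d_n:=d_{H_n}(x_n)$ are bounded. Otherwise \eqref{eq:refl}, applied to the half-spaces contained in $H_n$, would make this ground state monotone in some direction.

Choose orthonormal coordinates, depending on $n$, in which $H_n=H:=\{x_1>0\}$ and $x_n=d_ne_1$. Along a subsequence, $d_n\to d\ge\delta$ and $u(s_n+\cdot,\cdot)$ converges locally uniformly to a ground state $U$. Since $w_{H_n}(s_n,x_n)\to0$, we have $U(de_1)=U(-de_1)$. So the centre $\xi$ of $U$ lies on $\partial H$, and $c_{H_n}(s_n+\cdot,\cdot)\to f'(U)$ locally uniformly. As $U(\xi)\ge\theta$, we have $U>\alpha$ on the closed ball $D\subset\{x_1\ge\delta\}$ with centre $\xi+\frac32\delta e_1$ and radius $\delta/2$.

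Let $z_n(t):=e^{\gamma s_n}w_{H_n}(s_n+t)$, so that $z_n(0,x_n)<1$. Fix $\tau>1$. Then $s_n-\tau<t_n$, and \eqref{eq:boot} and \eqref{eq:refl} give
$$z_n(-\tau)\ge e^{\gamma\tau}\I_D-o(1)\quad\hbox{uniformly in }H,\hbox{ as }n\to\infty .$$
Let $A_H$ be the operator $\Delta+f'(U)$ in $H$ with Dirichlet conditions. Comparing and passing to the limit, we get
\begin{equation}\label{eq:contra}
1\ge e^{\gamma\tau}\big(e^{\tau A_H}\I_D\big)(de_1).
\end{equation}
Now $-\partial_1U\in H^1_0(H)$ is a positive eigenfunction of $A_H$ with eigenvalue $0$. So $0$ is the top of the spectrum, and it is simple. Hence, as $\tau\to\infty$, $e^{\tau A_H}\I_D$ converges to a positive multiple of $-\partial_1U$, in $L^2$ and thus locally uniformly. This contradicts \eqref{eq:contra}.

\smallskip{\bf Step 3.} For some $n$, \eqref{eq:refl} thus holds at all times. Any limit of $u(s_k,x_k+\cdot)$ with $s_k\to\infty$ and $|x_k|\to\infty$ is then monotone in some direction, and so it vanishes by Lemma \ref{lem:lim}. Since $v(t)$ is supported in $B_{2\nu t}$ and $\|v(t)-u(t)\|_\infty\to0$, we get $\sup_{t\ge1}v(t,x)\to0$ as $|x|\to\infty$. The theorem of F\"oldes and Pol\'a\v cik applies to $v$ and gives the result.
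\end{proof}

\subsection{Regularity of the threshold set}

Let $\mathcal T$ now denote the set of data whose solution converges uniformly to a ground state. By Proposition \ref{prop:conv}, $X$ is the disjoint union of $\mathcal T$, of the set $X_0$ of data leading to $0$, and of the set $X_1$ of data leading to $1$. The set $X_0$ is open, and so is $X_1$ by \eqref{eq:prop}.

Nearby elements of $\mathcal T$ might lead to very different ground states. We therefore need a bound on $p$ which does not involve the limit.

\begin{lem}\label{lem:grad}
Let $u_0\in\mathcal T$. The function $J(t):=\la p(t),|\nabla u(t)|\ra$ is nonincreasing for $t>0$. Assume that, for some $\eta,T>0$ and all $t\ge T$,
\begin{equation}\label{eq:steep}
e^{\Delta}|\nabla u(t)|\ge\eta\quad\hbox{on the set }\{f'(u(t+1))>-\gamma\}.
\end{equation}
Then $\|p(t)\|_1\le CJ(t)$ for $t\ge T$, where $C$ depends only on $K$, $\gamma$ and $\eta$.
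\end{lem}

\begin{proof}
The spatial derivatives of $u$ solve the linearized equation. Hence $|\nabla u(s)|\le\Phi(s,t)|\nabla u(t)|$ for $s\ge t$, and $J(s)\le J(t)$. Let $P=\|p\|_1$. For $s\ge t\ge T$, \eqref{eq:steep} and \eqref{eq:gauss} give
$$-P'(s+1)+\gamma P(s+1)\le\frac{K+\gamma}\eta\big\la p(s+1),e^\Delta|\nabla u(s)|\big\ra\le\frac{K+\gamma}\eta e^KJ(t).$$
As $P$ is bounded, integration over $s\in(t,\infty)$ against $e^{-\gamma(s-t)}$ gives $P(t+1)\le CJ(t)$. Finally, $P(t)\le e^KP(t+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
{\bf Step 1.} For $T>0$, the map $u_0\mapsto u(T)$ is $\mathcal C^1$ from $Y$ to $L^\infty$, with derivative $\Phi(T,0)$. Indeed, if $\tilde\Phi$ is the evolution operator of another coefficient $\tilde c$ with $|\tilde c|\le K$, then
$$|\tilde\Phi(T,0)h-\Phi(T,0)h|\le e^{KT}\Big(\int_0^T\|\tilde c-c\|_\infty\,dt\Big)e^{T\Delta}|h| .$$
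Take for $\tilde c$ either $f'(\tilde u)$ or the difference quotient of $f$ between $u$ and another solution $\tilde u$. Then $\|\tilde c(t)-c(t)\|_\infty\le\min\{2K,Ct^{-N/2}\|\tilde u_0-u_0\|_Y\}$ on $(0,T]$. So the integral tends to $0$ as $\tilde u_0\to u_0$.

Let $u_0\in\mathcal T$ and $w=u^h-u$. It follows that
$$\la p(T),w(T)\ra=\la p(0),h\ra+o(\|h\|_Y),\qquad\|w(T)\|_\infty=O(\|h\|_Y).$$
We apply Proposition \ref{prop:cone} and recall that ground states are not ordered. For each $\delta>0$ and all sufficiently small $h\ne0$, we obtain
\begin{equation}\label{eq:trans}
\la p(0),h\ra\ge\delta\|h\|_Y\ \Rightarrow\ u_0+h\in X_1,\qquad\la p(0),h\ra\le-\delta\|h\|_Y\ \Rightarrow\ u_0+h\in X_0 .
\end{equation}

\smallskip{\bf Step 2.} Let $g(x):=e^{-|x|^2}$ and $u_0\in X$. Choose $t>0$ with $u(t)\ge-\e_1$ and $\limsup_{|x|\to\infty}u(t,x)<\theta$. For $s>0$,
$$u^{sg}(t)\ge u(t)+se^{-Kt}e^{t\Delta}g,\qquad u^{-sg}(t)\le u(t)-se^{-Kt}e^{t\Delta}g .$$
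So $u_0+sg\in X_1$ and $u_0-sg\in X_0$ for large $s$. By comparison, $\{s:u_0-sg\in\mathcal T\}$ is a nonempty interval, and by \eqref{eq:trans} it is a single point. We call this point $\Theta(u_0)$. The three alternatives of the theorem hold by construction, and $\Theta(u_0+sg)=\Theta(u_0)+s$.

Let $u_0\in\mathcal T$ and $\la p(0),g\ra=1$. Applying \eqref{eq:trans} to the perturbations $h-(\la p(0),h\ra\pm\delta\|h\|_Y)g$ gives $|\Theta(u_0+h)-\la p(0),h\ra|\le\delta\|h\|_Y$ for small $h$. So $\Theta$ is Fr\'echet differentiable at $u_0$, with derivative $p(0)$. It is then differentiable at every $u_0\in X$, with $D\Theta(u_0)=D\Theta(u_0-\Theta(u_0)g)$.

\smallskip{\bf Step 3.} It remains to show that $D\Theta$ is continuous on $\mathcal T$. Condition \eqref{eq:steep} holds for all $u\in\mathcal U_M$, with $\eta$ and $T$ independent of $u$. Otherwise we would obtain a limit $U$ with $\nabla U(0,\cdot)\equiv0$ and $U(1,0)\ge\alpha$, contrary to Lemma \ref{lem:lim}.

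Let $u_0^n\to u_0$ in $\mathcal T$, with adjoint solutions $p^n$ and $p$ normalized as in Step 2. Let $W$, $\varphi$ and $\beta$ be associated with $u$. By Lemma \ref{lem:grad}, there are $C$ and $T_2$ such that
$$\|p^n(T)\|_1\le C\la p^n(T),|\nabla u^n(T)|\ra\quad\hbox{for all }T\ge T_2\hbox{ and all large }n.$$
Choose $C'$ with $C|\nabla W|\le\frac14+C'\varphi$, and let $\delta>0$. We use parabolic estimates, Proposition \ref{prop:p}(b) and Step 1. For $T$ large, and then $n$ large, they give
$$C|\nabla u^n(T)|\le\tfrac12+C'\varphi,\qquad\|\beta(T)\Phi^n(T,0)h-\la p(0),h\ra\varphi\|_\infty\le\delta\|h\|_Y\quad\hbox{for all }h\in Y.$$
The first inequality yields $\|p^n(T)\|_1\le2C'\la p^n(T),\varphi\ra$. We integrate the second against $p^n(T)$. With $k_n:=\beta(T)/\la p^n(T),\varphi\ra$, this gives
$$|k_n\la p^n(0),h\ra-\la p(0),h\ra|\le2C'\delta\|h\|_Y .$$
The choice $h=g$ shows that $|k_n-1|\le2C'\delta\|g\|_Y$. Since $\delta$ is arbitrary, $p^n(0)\to p(0)$ in the dual of $Y$.
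\end{proof}

\section{Derivation of the applications}

\begin{proof}[Proof of Proposition \ref{prop:app1}]
The map $(r,L)\mapsto\psi^r_L$ is Lipschitz with values in $L^1$. By Theorem \ref{thm:glob} and its proof, $D\Theta(\psi^r_L)$ is represented by an even, positive, continuous function $\pi$, which depends continuously on $(r,L)$ in $L^\infty$. Hence $(r,L)\mapsto\Theta(\psi^r_L)$ is $\mathcal C^1$ on $[0,\infty)\times(0,\infty)$, with partial derivatives $2\pi(r+L)-2\pi(r)$ and $2\pi(r+L)>0$. The implicit function theorem gives the first assertion.

Let now $f$ be cubic, $L:=L^*(0)$ and $u_0:=\I_{(-L,L)}$. We must show that $p(0,0)/p(0,L)\to0$ as $\theta\uparrow1/2$. All constants below are independent of $\theta$ near $1/2$. We choose $\alpha,\gamma$ so that $f'\le-\gamma$ in $[0,\alpha]\cup[1-\alpha,1]$.

\smallskip{\bf Step 1.} We have $L\to\infty$. Indeed, $u$ converges to the unique even ground state $W$. It satisfies $W(0)=\theta^*\to1$, so $W\to1$ locally uniformly. Also $W'^2=-2F(W)\le W^2$, so $W\ge\theta^*e^{-|x|}$. If $L$ stayed bounded along a sequence, we would have $u(1,x)\le\min\{1-\eta,Ce^{-x^2/8}\}$ for some $\eta>0$. Then $u(1)\le W(\cdot+1)$ for $\theta$ close to $1/2$. By comparison $W\le W(\cdot+1)$, which is false.

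\smallskip{\bf Step 2.} We check \eqref{eq:steep} with $T=1$. For $\theta=1/2$, the solution of $V''+f(V)=0$ with $V(0)=\alpha/4$ and $V'(0)=0$ is periodic, with maximum $1-\alpha/4$. For $\theta$ near $1/2$ it is still periodic, with period at most some $\ell$, and $1-\alpha/2<\max V<1$.

The function $u_0-V$ changes sign twice, and the number of sign changes does not increase with time \cite{Ang}. So $u(t+1)$ cannot stay in $[\alpha/2,1-\alpha/2]$ on an interval of length $3\ell$. If $f'(u(t+1,x))>-\gamma$, then $\alpha<u(t+1,x)<1-\alpha$, and there is thus $y\in[x,x+3\ell]$ with
$$\frac\alpha{6\ell}\le|u_x(t+1,y)|\le e^K\big(e^\Delta|u_x(t)|\big)(y).$$
Since $u_x$ is uniformly bounded for $t\ge1$, the integral of $|u_x(t)|$ over an interval of fixed length around $x$ is bounded below. This proves \eqref{eq:steep}.

\smallskip{\bf Step 3.} We have $|u_x(t)|\le e^{Kt}e^{t\Delta}(\delta_L+\delta_{-L})$, so $J(t)\le J(0^+)\le2p(0,L)$. For any $T\ge1$, Lemma \ref{lem:grad} gives
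$$\|p(T)\|_\infty\le C\|p(T+1)\|_1\le Cp(0,L),$$
with $C$ independent of $T$. Hence $p(0,0)\le Cp(0,L)\,(\Phi(T,0)^*1)(0)$. By Step 1, $f'(u)\to-1/2$ locally uniformly in $[0,T]\times\R$ as $\theta\uparrow1/2$. So the last factor tends to $e^{-T/2}$. Since $T$ is arbitrary, $p(0,0)/p(0,L)\to0$.

In particular, for $\theta$ near $1/2$ and small $r>0$ we have $L^*(r)<L^*(0)$. Any length between these two values has the stated property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:app2}]
As in \cite{Nadin}, existence follows from a concentration-compactness argument. The set $\mathcal B$ is nonempty by \eqref{eq:prop}. Let $(u_0^n)$ be a minimizing sequence. By \eqref{eq:gauss} and Jensen's inequality, there are $R,\eta>0$ such that $u^n(1,y)\ge\theta/2$ implies $\int_{B_R(y)}j(u_0^n)\ge\eta$. So $\{u^n(1)\ge\theta/2\}$ is covered by balls $B_{2R}(y^n_i)$, $1\le i\le m$, with $m$ independent of $n$.

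Along a subsequence, each $u_0^n(\cdot+y^n_i)$ converges weakly-$*$ to a datum whose solution we call $U_i$. By parabolic estimates and Duhamel's formula, the corresponding solutions converge to $U_i$ locally uniformly for $t>0$. By convexity, the cost of $U_i(0)$ is at most the infimum. It thus suffices to show that some $U_i$ does not converge to $0$.

Otherwise, there is $T>1$ with $U_i(T)\le\theta/2$ for all $i$. Since $u_0^n\in\mathcal B$, there are points $x_n$ with $u^n(T,x_n)\ge3\theta/4$. Then $|x_n-y^n_i|\to\infty$ for all $i$. So any limit of $u^n(\cdot,x_n+\cdot)$ is at most $\theta/2$ at time $1$, and hence at time $T$. This is a contradiction.

Let $\underline u_0$ be a minimizer. The set $\{\underline u_0>\theta/2\}$ has finite measure, so $\underline u_0\in X$. If $\Theta(\underline u_0)>0$, then $(1-s)\underline u_0$ lies in $\mathcal B$ for small $s>0$ and has a smaller cost. Hence $\underline u_0\in\mathcal T$. By Theorem \ref{thm:glob} and minimality, every admissible $h$ with compact support satisfies
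\begin{equation}\label{eq:KT}
\la p(0),h\ra>0\quad\Longrightarrow\quad\la j'(\underline u_0),h\ra\ge0 .
\end{equation}
Let $\rho:=j'(\underline u_0)/p(0)$. We claim that
$$\operatorname*{ess\,sup}_{\{\underline u_0>0\}}\rho\le\operatorname*{ess\,inf}_{\{\underline u_0<1\}}\rho .$$
If not, there are $k,\e>0$ and bounded sets $D_1\subset\{\underline u_0>\e,\ \rho>k\}$ and $D_2\subset\{\underline u_0<1-\e,\ \rho<k\}$ of positive measure. For small $\eta>0$, a small positive multiple of
$$\frac{\I_{D_2}}{\int_{D_2}p(0)}-(1-\eta)\frac{\I_{D_1}}{\int_{D_1}p(0)}$$
then violates \eqref{eq:KT}. This proves the claim. Its left-hand side is positive and its right-hand side is finite. Any $c$ with $1/c$ between them has the required property.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADHR} M. Alfaro, Y. Du, F. Hamel and L. Roques. Thresholds, fragmentation and symmetrization in parabolic equations. arXiv:2607.04807.
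\bibitem{Ang} S. Angenent. The zero set of a solution of a parabolic equation. \emph{J. Reine Angew. Math.} 390 (1988).
\bibitem{Benaim} M. Bena\"im. On invariant hypersurfaces of strongly monotone maps. \emph{J. Differential Equations} 137 (1997).
\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg. Further qualitative properties for elliptic equations in unbounded domains. \emph{Ann. Scuola Norm. Sup. Pisa} 25 (1997).
\bibitem{BJP} J. Busca, M. A. Jendoubi and P. Pol\'a\v cik. Convergence to equilibrium for semilinear parabolic problems in $\R^N$. \emph{Comm. Partial Differential Equations} 27 (2002).
\bibitem{DM} Y. Du and H. Matano. Convergence and sharp thresholds for propagation in nonlinear diffusion problems. \emph{J. Eur. Math. Soc.} 12 (2010).
\bibitem{FP} J. F\"oldes and P. Pol\'a\v cik. Convergence to a steady state for asymptotically autonomous semilinear heat equations on $\R^N$. \emph{J. Differential Equations} 251 (2011).
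\bibitem{GRH} J. Garnier, L. Roques and F. Hamel. Success rate of a biological invasion in terms of the spatial distribution of the founding population. \emph{Bull. Math. Biol.} 74 (2012).
\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg. Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$. \emph{Adv. Math. Suppl. Stud.} 7A (1981).
\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub. \emph{Invariant manifolds}. Lecture Notes in Math. 583, Springer, 1977.
\bibitem{HP} J. H\'uska and P. Pol\'a\v cik. Exponential separation and principal Floquet bundles for linear parabolic equations on $\R^N$. \emph{Discrete Contin. Dyn. Syst.} 20 (2008).
\bibitem{LWWW} Y. Liu, K. Wang, J. Wei and K. Wu. On Dancer's conjecture for stable solutions with sign-changing nonlinearity. arXiv:2312.00998.
\bibitem{MP} H. Matano and P. Pol\'a\v cik. Dynamics of nonnegative solutions of one-dimensional reaction-diffusion equations with localized initial data. Part I. \emph{Comm. Partial Differential Equations} 41 (2016).
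\bibitem{MZ} C. B. Muratov and X. Zhong. Threshold phenomena for symmetric-decreasing radial solutions of reaction-diffusion equations. \emph{Discrete Contin. Dyn. Syst.} 37 (2017).
\bibitem{Nadin} G. Nadin. On the instability of threshold solutions of reaction-diffusion equations, and applications to optimization problems. arXiv:2311.07154.
\bibitem{Pol} P. Pol\'a\v cik. Threshold solutions and sharp transitions for nonautonomous parabolic equations on $\R^N$. \emph{Arch. Ration. Mech. Anal.} 199 (2011).
\bibitem{PolRad} P. Pol\'a\v cik. Large-time behavior of bounded radial solutions of parabolic equations on $\R^N$: Part II, convergence for initial data with a linearly stable limit at infinity. Preprint, University of Minnesota.
\bibitem{Res} D. Restrepo. Convergence of semilinear parabolic flows with general initial data. arXiv:2603.00748.
\bibitem{Takac} P. Tak\'a\v c. Domains of attraction of generic $\omega$-limit sets for strongly monotone semiflows. \emph{Z. Anal. Anwendungen} 10 (1991).
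\bibitem{Zlatos} A. Zlato\v s. Sharp transition between extinction and propagation of reaction. \emph{J. Amer. Math. Soc.} 19 (2006).
\end{thebibliography}

\end{document}
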